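\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2(\R)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
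\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{$L^2$-kernels of invariant elliptic operators and the discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected semisimple Lie groups for which the $L^2$-kernel of every invariant elliptic pseudo-differential operator on every proper cocompact manifold is a finite sum of discrete series representations. Among simple groups, the exceptions are exactly those with infinite center other than the universal cover of $\mathrm{SL}_2(\R)$. We also settle the question for simply connected two-step nilpotent groups. For the Heisenberg groups, $\mathrm{Sol}$ and the Poincar\'e groups, every positive real number is the von Neumann dimension of such a kernel.
\end{abstract}

\maketitle

{\em Mathematics Subject Classification (2020):} 58J40, 22E46, 22E27, 19K56

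\tableofcontents

\section{Introduction.}

\subsection{Main results.}

Let a connected unimodular Lie group $G$ act properly, cocompactly and isometrically on a Riemannian manifold $X$. In this paper an \emph{elliptic operator} is a properly supported, $G$-invariant, elliptic pseudo-differential operator $P$ between Hermitian $G$-vector bundles over such an $X$. The space $\Ker P$ of its square-integrable solutions is a unitary representation of $G$ with finite von Neumann dimension $\dim_G\Ker P$.

Wang's $L^2$-index formula \cite{Wang} computes $\dim_G\Ker P-\dim_G\Ker P^{\ast}$ from the symbol. It does not identify the representation $\Ker P$. When $G$ is semisimple with finite center and $X$ is homogeneous, Connes and Moscovici \cite{CM} proved that $\Ker P$ is a finite sum of discrete series representations. We ask for which groups this is so.

Let us say that $G$ has \emph{discrete kernels} if, for every $X$ and every elliptic operator $P$ on $X$, the representation $\Ker P$ is a finite, possibly empty, direct sum of irreducible representations. Write $\SLt$ for the universal cover of $\mathrm{SL}_2(\R)$.

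\begin{theorem}\label{A}
A connected semisimple Lie group $G$ fails to have discrete kernels if and only if the following three conditions hold:
\begin{enumerate}
\item the center of $G$ is infinite;
\item $\g$ has a compactly embedded Cartan subalgebra;
\item $\SLt$ is not a direct factor of $G$.
\end{enumerate}
When they hold, there is a scalar elliptic operator on $X=G$ whose kernel is non-zero and has no irreducible subrepresentation. When (1) holds and (2) or (3) fails, every elliptic operator has zero kernel.
\end{theorem}

A simple group with infinite center is of Hermitian type, so it satisfies (2).

\begin{corollary}
A connected simple Lie group has discrete kernels if and only if it has finite center or is isomorphic to $\SLt$.
\end{corollary}

In the next two theorems the dimension of the kernel can also be prescribed.

\begin{theorem}\label{B}
Let $G$ be a simply connected two-step nilpotent Lie group, and put $\z=[\g,\g]$.
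\begin{enumerate}
\item If the form $\xi([\cdot,\cdot])$ on $\g/\z$ is degenerate for every $\xi\in\z^{\ast}$, then every elliptic operator has zero kernel.
\item Otherwise, for every real $\beta>0$ there is an elliptic operator $P$ on $G\times S^1$ with $\dim_G\Ker P=\beta$, and $\Ker P$ has no irreducible subrepresentation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{C}
Let $G=V\rtimes H$, where $H$ is a connected unimodular Lie group acting on a finite dimensional real vector space $V$ by volume preserving linear maps. Assume that
\begin{enumerate}
\item the word length in $G$ of $v\in V$ is $O(\log(2+|v|))$;
\item $H$ acts properly on a non-empty open invariant subset of $V^{\ast}$;
\item there is a non-constant $H$-invariant real polynomial on $V^{\ast}$.
\end{enumerate}
Then the conclusion of Theorem \ref{B} (2) holds for $G$.
\end{theorem}

Theorem \ref{B} (2) covers the Heisenberg groups. Theorem \ref{C} covers the Poincar\'e groups $\R^{1,n}\rtimes\mathrm{SO}_0(1,n)$ for $n\ge1$, the first of which is $\mathrm{Sol}$.

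\subsection{Remarks on the results.}

Since the work of Atiyah \cite{Atiyah} and Atiyah--Schmid \cite{AS}, $L^2$-index theory has been used to pass from square-integrable solutions to discrete series. Our results show where this passage is valid. In particular, the finite center hypothesis of Connes and Moscovici cannot be dropped, even for the universal cover of $\mathrm{SU}(2,1)$. The operators we construct have principal symbol $1$. Their kernels are therefore invisible to the formula of \cite{Wang}, and to the higher indices studied in \cite{WW}.

One may also read Theorems \ref{B} and \ref{C} as statements about an Atiyah problem for connected groups. If the kernels are discrete, their dimensions are sums of formal degrees. For a torsion-free lattice in a Heisenberg group or in $\mathrm{Sol}$, kernels of matrices over the group ring have integer dimension \cite{Linnell}. The same has recently been proved for torsion-free hyperbolic groups \cite{BMM}. For the Heisenberg groups and $\mathrm{Sol}$ themselves, no restriction on the dimension remains.

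Two questions are left open. We do not classify all connected unimodular Lie groups with discrete kernels. Moreover, our examples are pseudo-differential, as in the setting of \cite{Wang}, and we do not know whether an elliptic \emph{differential} operator can have a non-discrete kernel. The results concern connected groups, and they do not decide any of the conjectures on $L^2$-Betti numbers of discrete groups.

\subsection{Idea of the proof.}

A parametrix reduces the problem to the eigenvalue $1$ of a convolution operator with smooth compactly supported kernel. Suppose that a family in the unitary dual extends analytically to large values of its parameter. The convolution operator is small there, so the eigenvalue occurs only on a null set. This is the argument of \cite{CM}, and it is also standard in Floquet theory \cite{Kuchment}. In Section \ref{3} we carry it out for arbitrary $X$ and arbitrary center.

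When the center is infinite, the relative discrete series come in continuous families, and a Weyl chamber may confine such a family to a bounded set. In Section \ref{4} we find a second order operator $Q$ with a constant eigenvalue along such a family. It is not elliptic, but it is smoothing in the sense that its rapidly decreasing functions have smooth kernels. It plays the role of the operators of Folland and Stein \cite{FS} for an indefinite Levi form. The finite propagation method \cite{CGT} then turns $Q$ into an elliptic operator.

For the groups of Theorems \ref{B} and \ref{C} the mechanism is different. Because a normal vector subgroup is distorted, the Fourier transform of a compactly supported Gevrey function can decay faster than exponentially in the word metric. In Section \ref{5} we show that convolution by a function of this kind is exactly the Schur complement of a properly supported smoothing operator on $G\times S^1$. This combines Higman's linearization trick \cite{Higman} with a quantitative factorization in the spirit of Dixmier and Malliavin \cite{DM}. Section \ref{6} supplies the functions.

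\section{Preliminaries.}\label{2}

Fix a Haar measure on $G$, and let $R$ be the right regular representation. For $f\in L^1(G)$ we have
$$R(f)u(x)=\int_Gf(h)u(xh)\,\dif h,\qquad R(f_1)R(f_2)=R(f_1\ast f_2).$$
These operators commute with left translations. If $f\in C_c^{\infty}(G)$, then $R(f)$ is a properly supported smoothing operator on $X=G$, so $1-R(f)$ is elliptic.

We use the following facts from \cite[Sections 2 and 3]{Wang}. Every elliptic operator $P$ has a parametrix $P'$ such that $S=1-P'P$ is invariant, smoothing and properly supported. Thus
\begin{equation}\label{par}
\Ker P\subset\Ker(1-S).
\end{equation}
The dimension $\dim_G$ is defined by the $G$-trace $\tr_G$, which is a von Neumann trace. By polar decomposition it is invariant under bounded equivariant isomorphisms. On $X=G$ one has $\tr_GR(f)=f(e)$ when $f$ is a convolution of two functions in $L^1\cap L^2$.

For a Hilbert space $\HH$, let $\KK(\HH)$ be the algebra of compact operators. If $s\in C_c^{\infty}(G,\KK(\HH))$ and $\pi$ is a representation of $G$, put
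$$\pi(s)=\int_G\pi(h)\otimes s(h)\,\dif h.$$

\begin{lemma}\label{red}
For every elliptic operator $P$ there are $\HH$ and $s\in C_c^{\infty}(G,\KK(\HH))$ such that $\Ker P$ is a subrepresentation of $\Ker(1-R(s))\subset L^2(G)\otimes\HH$.
\end{lemma}

\begin{proof}
Let $\HH=L^2(X,E)$ be the space on which $P$ acts, with its $G$-action $U$. Choose a real $\varphi\in C_c^{\infty}(X)$ such that $\varphi^2$ is a cutoff function, that is, $\int_G\varphi(g^{-1}x)^2\dif g=1$. Then $(Ju)(g)=\varphi U_g^{-1}u$ defines an equivariant isometry $J:\HH\to L^2(G,\HH)$. With $S$ as in (\ref{par}),
$$(JSJ^{\ast}v)(g)=\int_Gs(h)v(gh)\,\dif h,\qquad s(h)=\varphi SU_h\varphi.$$
The Schwartz kernel of $s(h)$ is smooth jointly with $h$ and has compact support. The action is proper and $S$ is properly supported, so $s(h)=0$ outside a compact set. Finally, $Su=u$ implies $R(s)Ju=Ju$.
\end{proof}

Let $G$ be connected and either semisimple or nilpotent. Then $\pi(f)$ is compact for every irreducible unitary $\pi$ and every $f\in C_c^{\infty}(G)$ \cite{HC,CG}. Approximating $s$ in $L^1$ by finite sums of tensors shows that $\pi(s)$ is compact as well. If $\mu$ is the Plancherel measure, then
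\begin{equation}\label{planch}
\Ker(1-R(s))=\int^{\oplus}H_{\pi}^{\ast}\otimes\Ker(1-\pi(s))\,\dif\mu(\pi).
\end{equation}
If an element $D$ of the enveloping algebra acts in a unitary representation $\pi$ by a scalar $\omega\neq0$, integration by parts gives
\begin{equation}\label{cas}
\|\pi(s)\|\le C_{D,s}/|\omega|,
\end{equation}
where $C_{D,s}$ is the $L^1$-norm of a derivative of $s$ and does not depend on $\pi$.

\begin{lemma}\label{fred}
Let $A(t)$ be an entire function of $t\in\C$ with values in the bounded operators, compact for real $t$. If $1-A(t)$ is injective for one $t$, then it is invertible outside a discrete subset of $\C$.
\end{lemma}

\begin{proof}
The image of $A(t)$ in the Calkin algebra is entire and vanishes on $\R$, so $A(t)$ is always compact. Apply the analytic Fredholm theorem \cite[Theorem VI.14]{RS}.
\end{proof}

\begin{remark}\label{noirr}
If the center of $G$ is non-compact, then $L^2(X,E)$ has no irreducible subrepresentation. Indeed, the center would act on it by a character. For a vector $u$ in it, the integrable function $|u|^2$ would be invariant under a non-compact group acting properly, and so $u=0$.
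\end{remark}

We now recall the Plancherel theorem for a connected semisimple group $G$ with arbitrary center. Let $\g=\kk\oplus\p$ be a Cartan decomposition and $\widetilde K$ the analytic subgroup of $\kk$. Then $\widetilde K\simeq K\times\R^r$, where $K$ is a maximal compact subgroup of $G$, and $r>0$ exactly when the center of $G$ is infinite. The Lie algebra $\kk_0$ of $K$ contains $[\kk,\kk]$. Inner products come from the Killing form.

\begin{theorem}[Harish-Chandra; Wolf \cite{Wolf}; Herb--Wolf \cite{HW1,HW2}]\label{HCW}
The Plancherel measure of $G$ is carried by finitely many series of representations $\pi_{\sigma,\nu}=\mathrm{Ind}_{MAN}^G(\sigma\otimes e^{i\nu})$. Here $MAN$ is a cuspidal parabolic subgroup, $\sigma$ is a relative discrete series representation of $M$, and $\nu$ is a real linear form on the Lie algebra of $A$.
\begin{enumerate}
\item Each $\pi_{\sigma,\nu}$ is a finite sum of irreducible representations, and the Casimir element acts on it by $c_{\sigma}-|\nu|^2$. On each series the measure is absolutely continuous with respect to the product of a measure in $\sigma$ and Lebesgue measure in $\nu$.
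\item The series with $A=\{e\}$ exists if and only if $\g$ has a Cartan subalgebra $\ttt\subset\kk$. Its members $\pi_{\lambda}$ are parametrized, modulo the Weyl group of $\kk$, by the regular $\lambda\in i\ttt^{\ast}$ for which $\lambda-\rho$ is the differential of a character of $T=\exp\ttt$. The measure has a positive density with respect to Haar measure on the character group of $T$.
\item The representation $\pi_{\lambda}$ has infinitesimal character $\lambda$, and it contains the lowest $\widetilde K$-type $V_{\lambda}$ with highest weight $\lambda+\rho_n-\rho_c$.
\end{enumerate}
In (2) and (3), $\rho_c$ and $\rho_n$ are the half sums of the compact and the non-compact roots that are positive on $\lambda$, and $\rho=\rho_c+\rho_n$.
\end{theorem}

\section{Groups with discrete kernels.}\label{3}

Throughout this section $s\in C_c^{\infty}(G,\KK(\HH))$ is arbitrary. Call a representation $\pi$ \emph{exceptional} if $\Ker(1-\pi(s))\neq0$.

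\begin{lemma}\label{ind}
Let $G$ be connected and semisimple. In each series with $A\neq\{e\}$, the exceptional representations form a null set.
\end{lemma}

\begin{proof}
Fix $\sigma$, a point $\nu_0$ and a direction $\nu_1\neq0$. In the compact picture all the $\pi_{\sigma,\nu}$ act on one Hilbert space. The operator $\pi_{\sigma,\nu_0+t\nu_1}(g)$ is $\pi_{\sigma,\nu_0}(g)$ followed by multiplication by $e^{it\psi_g}$, where the real function $\psi_g$ is bounded uniformly for $g$ in a compact set. Hence $t\mapsto\pi_{\sigma,\nu_0+t\nu_1}(s)$ is entire. It is compact for real $t$, and by (\ref{cas}) its norm tends to $0$ as $t\to+\infty$. By Lemma \ref{fred}, the line contains only a discrete set of exceptional points. Fubini's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{sl2}
For $G=\SLt$ the exceptional representations form a null set.
\end{lemma}

\begin{proof}
By Lemma \ref{ind} it remains to treat the relative discrete series. These are the representations $\pi_k$ with real $k>1$, and their complex conjugates. Their Plancherel measure is a multiple of $(k-1)\dif k$ \cite{Puk}. By conjugating $s$ it suffices to consider $\pi_k$.

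Let $G$ act on the unit disc, and let $j(g,z)$ be the continuous branch of $\log(g^{-1})'(z)$ with $j(e,z)=0$. Then $\pi_k$ is given by
\begin{equation}\label{disc}
F(z)\longmapsto e^{kj(g,z)/2}F(g^{-1}z)
\end{equation}
on the space $\HH_k$ of holomorphic functions that are square-integrable against $(1-|z|^2)^{k-2}$. The monomials are orthogonal in $\HH_k$, and $\|z^n\|^2$ is comparable to $(1+n)^{1-k}$. The Casimir eigenvalue is a multiple of $k(k-2)$.

For every $k\in\C$, formula (\ref{disc}) also defines a strongly continuous representation $T_k$ on the Hardy space $\HH_1$, and $T_k(s)$ is entire in $k$. Up to a constant factor, the generator of the rotations is $N+k/2$, where $N=z\,\partial/\partial z$. Hence $NT_k(f)$ is bounded for $f\in C_c^{\infty}(G)$. It follows that $T_k(f)$ is compact, and so is $T_k(s)$.

For real $k>1$ the same observation shows that $N^m\pi_k(s)$ is bounded for all $m$. Therefore $\pi_k(s)$ maps $\HH_k\otimes\HH$ into $\HH_1\otimes\HH$, on which it agrees with $T_k(s)$. Thus
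$$\Ker(1-\pi_k(s))=\Ker(1-T_k(s)).$$
The left side is zero for large $k$ by (\ref{cas}). By Lemma \ref{fred}, it is zero outside a discrete set.
\end{proof}

\begin{proposition}\label{nec}
Let $G$ be connected and semisimple. If its center is finite, then $G$ has discrete kernels. If condition (2) or (3) of Theorem \ref{A} fails, then every elliptic operator has zero kernel.
\end{proposition}

\begin{proof}
We use Lemma \ref{red} and (\ref{planch}). If (2) fails, all series have $A\neq\{e\}$, and Lemma \ref{ind} applies.

Suppose that the center is finite. By Lemma \ref{ind} only the discrete series contribute. Their parameters lie in a translate of a lattice, and the Casimir eigenvalue of $\pi_{\lambda}$ is $|\lambda|^2-|\rho|^2$. By (\ref{cas}) only finitely many of them are exceptional. For these, $\Ker(1-\pi_{\lambda}(s))$ is finite dimensional by compactness. So $\Ker P$ is a subrepresentation of a finite sum of discrete series representations, and is itself such a sum.

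Suppose that $G=\SLt\times G'$. For an irreducible unitary representation $\pi'$ of $G'$, the function
$$g\longmapsto\int_{G'}\pi'(g')\otimes s(g,g')\,\dif g'$$
belongs to $C_c^{\infty}(\SLt,\KK(H_{\pi'}\otimes\HH))$. By Lemma \ref{sl2}, $\pi\otimes\pi'$ is exceptional only for a null set of $\pi$. The Plancherel measure of $G$ is the product measure, so (\ref{planch}) vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (1)]
Choose an inner product on $\g$ and write $\g=\vv\oplus\z$ orthogonally. For $\xi\in\z^{\ast}$ let $\mathfrak{r}_{\xi}\subset\vv$ be the radical of $\xi([\cdot,\cdot])$. By assumption it is non-zero.

By Kirillov's theory \cite{CG}, the Plancherel measure is carried by the representations $\pi_{\xi,\eta}=\pi_{\xi,0}\otimes e^{i\eta}$ with $\xi$ generic and $\eta\in\mathfrak{r}_{\xi}^{\ast}$, and it is absolutely continuous in $\eta$. Here $\eta$ is extended by zero on the orthogonal complement of $\mathfrak{r}_{\xi}$, so that $e^{i\eta}$ is a character of $G$. Along any line in $\eta$ the operator $\pi_{\xi,\eta}(s)$ is entire. An element $Y\in\mathfrak{r}_{\xi}$ acts by the scalar $i\eta(Y)$, so by (\ref{cas}) the norm tends to zero at the real ends of the line. Lemma \ref{fred} and Fubini's theorem show that (\ref{planch}) vanishes.
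\end{proof}

\section{Bounded chambers and continuous kernels.}\label{4}

In this section $G$ satisfies the three conditions of Theorem \ref{A}, and $\ttt\subset\kk$ is a Cartan subalgebra of $\g$. Elements of the enveloping algebra act on functions as left invariant differential operators, that is, through $R$.

\subsection{The choice of a chamber.}

Decompose $\g=\bigoplus\g_j$ into simple ideals $\g_j=\kk_j\oplus\p_j$, and let $J$ be the set of indices of the Hermitian ideals. For $j\in J$ choose $z_j$ in the center of $\kk_j$ such that $\ad z_j$ is a complex structure on $\p_j$. Let $\p_j^{\pm}\subset\p_j\otimes\C$ be its $\pm i$-eigenspaces and $n_j=\dim_{\C}\p_j^+$. The $z_j$ form a basis of the center of $\kk$, and $|z_j|^2=2n_j$. Note that $n_j=1$ exactly when $\g_j\simeq\mathfrak{sl}_2(\R)$.

\begin{lemma}\label{w}
There is an element $z_0=\sum_{j\in J}w_jz_j\in\kk_0$ such that $w_j\neq0$ whenever $n_j=1$.
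\end{lemma}

\begin{proof}
A real vector space is not a finite union of proper subspaces. So if the lemma fails, there is a $j$ with $n_j=1$ such that all central elements of $\kk$ lying in $\kk_0$ have zero $j$th component. Since $\kk_j$ is abelian and $[\kk,\kk]\subset\kk_0$, all of $\kk_0$ then has zero $j$th component.

Thus the homomorphism $G\to\mathrm{PSL}_2(\R)$ defined by $\g_j$ is trivial on $K$. The inclusion $K\subset G$ is a homotopy equivalence, so this homomorphism lifts to $q:G\to\SLt$. The inclusion $\g_j\subset\g$ integrates to a section of $q$ with normal image. Hence $G\simeq\SLt\times\Ker q$, contrary to (3).
\end{proof}

Given a positive root system $\Delta^+$, let $p_j$ and $q_j$ be the numbers of its roots that occur in $\p_j^+$ and in $\p_j^-$. Then $p_j+q_j=n_j$. We choose $\Delta^+$ in each ideal separately, as follows.

If $n_j\ge2$, take two roots of $\p_j^+$. They are linearly independent, since they are distinct and agree on $z_j$. We make one positive and the other negative, so that $p_j,q_j>0$. If $n_j=1$, we take $(p_j,q_j)=(1,0)$ when $w_j>0$, and $(p_j,q_j)=(0,1)$ when $w_j<0$. In the remaining ideals the choice is arbitrary. In all cases there are numbers $a_j,b_j>0$ with
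\begin{equation}\label{ab}
a_jp_j-b_jq_j=n_jw_j\qquad(j\in J).
\end{equation}

Let $\Xi\subset i\ttt^{\ast}$ be the annihilator of $\ttt\cap\kk_0$. It is the identity component of the character group of $T$, and it has dimension $r>0$. Its elements extend to characters of $\kk$ that vanish on $\kk_0$. Fix a bounded open neighborhood $O$ of $0$ in $\Xi$ such that $\rho+O$ lies in the open chamber of $\Delta^+$. By Theorem \ref{HCW}, the family $\{\pi_{\rho+\xi}:\xi\in O\}$ has positive Plancherel measure.

\subsection{An operator with a constant eigenvalue.}

Let $H_j$ be minus the sum of the squares of an orthonormal basis of $\p_j$, and let $\Omega_0$ be the corresponding element for $\kk_0$. For $j\in J$ choose the orthonormal basis of $\p_j$ in the form $X_l$, $X_l'=[z_j,X_l]$, $1\le l\le n_j$. Put
$$L_l^{\pm}=X_l\mp iX_l',\qquad A_j^{\pm}=\sum_l(L_l^{\pm})^{\ast}L_l^{\pm},\qquad\zeta_j=-iz_j.$$
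Expanding gives $A_j^{\pm}=H_j\pm iy$ with $y=\sum_l[X_l,X_l']$. The Killing form pairs $y$ with $Y\in\kk_j$ to give $\sum_l\langle[Y,X_l],X_l'\rangle$, which is $-i$ times the complex trace of $\ad Y$ on $\p_j$. Hence $y$ is central in $\kk_j$ and pairs with $z_j$ to give $n_j$. The Killing form of $z_j$ with itself is $-2n_j$, so $y=-z_j/2$ and
\begin{equation}\label{Apm}
A_j^{\pm}=H_j\pm\tfrac12\zeta_j.
\end{equation}
Define
\begin{equation}\label{Q}
Q=\sum_{j\in J}(a_jA_j^++b_jA_j^-)+\sum_{j\notin J}H_j+\Omega_0.
\end{equation}

\begin{proposition}\label{const}
There is a number $c\ge0$ such that $Q$ acts on the lowest $\widetilde K$-type of $\pi_{\rho+\xi}$ by the scalar $c$, for all $\xi\in O$.
\end{proposition}

\begin{proof}
Put $\lambda=\rho+\xi$ and $\xi(z_j)=it_j$. Below, ``const'' is a quantity independent of $\xi$, and a subscript $j$ denotes the component in $\g_j$.

The element $H_j$ is the Casimir element of $\kk_j$ minus that of $\g_j$, both taken for the Killing form of $\g$. By Theorem \ref{HCW} (3) it acts on $V_{\lambda}$ by
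$$|\lambda_j+\rho_{n,j}|^2-|\lambda_j|^2+\mathrm{const}=2\langle\xi,\rho_{n,j}\rangle+\mathrm{const}.$$
This is constant if $j\notin J$. If $j\in J$ and $\alpha$ is a root of $\p_j^{\pm}$, then $\langle\xi,\alpha\rangle=\pm t_j/2n_j$. So $H_j$ acts by $(p_j-q_j)t_j/2n_j+\mathrm{const}$, while $\zeta_j$ acts by $t_j+\mathrm{const}$. By (\ref{Apm}), the elements $A_j^+$ and $A_j^-$ act by
$$\frac{p_j}{n_j}t_j+\mathrm{const}\qquad\text{and}\qquad-\frac{q_j}{n_j}t_j+\mathrm{const}.$$
The element $\Omega_0$ acts by a constant, because $\xi$ vanishes on $\kk_0$. By (\ref{ab}), $Q$ acts by
$$\sum_{j\in J}w_jt_j+\mathrm{const}=-i\xi(z_0)+\mathrm{const}.$$
Now $\xi(z_0)=0$ since $z_0\in\kk_0$. The scalar is non-negative because $Q$ is a sum of terms $L^{\ast}L$.
\end{proof}

\subsection{From $Q$ to an elliptic operator.}

The operator $Q$ is not elliptic, since its symbol vanishes on the annihilator of $\p+\kk_0$. The positivity of both $a_j$ and $b_j$ compensates for this.

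\begin{proposition}\label{smooth}
The operator $Q$ is essentially self-adjoint on $C_c^{\infty}(G)$. If $f$ is an even function with $\hat f\in C_c^{\infty}(\R)$, then $f(\sqrt Q)=R(k)$ for some $k\in C_c^{\infty}(G)$.
\end{proposition}

\begin{proof}
Write $Q=L^{\ast}L$, where $L$ is a column of complex left invariant vector fields. The symmetric first order operator $D=\left(\begin{smallmatrix}0&L^{\ast}\\L&0\end{smallmatrix}\right)$ has bounded symbol for a left invariant metric, and this metric is complete. By \cite{Chernoff}, all powers of $D$ are essentially self-adjoint on compactly supported smooth sections, and $e^{itD}$ has finite propagation speed. Since $D^2=Q\oplus LL^{\ast}$, the operator $Q$ is essentially self-adjoint and $S=f(\sqrt Q)$ has finite propagation. As $S$ commutes with left translations, $Su=u\ast\kappa$ for a compactly supported distribution $\kappa$. We must show that $\kappa$ is smooth.

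The unitary groups $R(\exp tz_j)$ commute with each other, preserve $C_c^{\infty}(G)$, and commute there with $Q$. So their self-adjoint generators $\zeta_j$ and the closure of $Q$ have a joint spectral measure. By (\ref{Apm}) we have $\zeta_j=A_j^+-A_j^-$. The Cauchy--Schwarz inequality therefore gives
$$|\langle\zeta_ju,w\rangle|\le C\|Q^{1/2}u\|\,\|Q^{1/2}w\|,\qquad u,w\in C_c^{\infty}(G).$$
Since $C_c^{\infty}(G)$ is a core for $Q^{1/2}$, this extends to $w\in\Dom Q^{1/2}$. If also $w\in\Dom\zeta_j$, we move $\zeta_j$ onto $w$ and let $u$ tend to $w$ in the graph norm of $Q^{1/2}$. We obtain $|\langle w,\zeta_jw\rangle|\le C\|Q^{1/2}w\|^2$. Hence $|\zeta_j|\le CQ$ on the joint spectrum.

The differential operator $E=Q+\sum_j\zeta_j^2$ is elliptic, because $\p$, $\kk_0$ and the $z_j$ span $\g$. Since $f$ is rapidly decreasing, the last inequality shows that $E^mS$ is bounded on $L^2(G)$ for every $m$. This operator is right convolution by $E^m\kappa$.

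Finally, the distribution $\delta_e$ is a finite sum of right invariant derivatives, of order at most $d=\dim G+1$, of compactly supported $L^2$-functions. Right convolutions commute with these derivatives. So the kernel of any $L^2$-bounded right convolution lies in $H^{-d}_{\mathrm{loc}}$. Thus $E^m\kappa\in H^{-d}_{\mathrm{loc}}$ for all $m$, and $\kappa$ is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In view of Proposition \ref{nec}, we may assume the three conditions. In the Plancherel decomposition of $L^2(G)$ consider the non-zero subspace
$$W=\int_O^{\oplus}H_{\pi_{\rho+\xi}}^{\ast}\otimes V_{\rho+\xi}\,\dif\mu(\xi).$$
By Proposition \ref{const}, $\langle u,(Q-c)\phi\rangle=0$ for $u\in W$ and $\phi\in C_c^{\infty}(G)$. By essential self-adjointness, $W$ lies in the $c$-eigenspace of the closure of $Q$.

Choose $f$ as in Proposition \ref{smooth} with $f(\sqrt c)=1$. Then $P=1-f(\sqrt Q)=1-R(k)$ is an elliptic operator on $G$, and $W\subset\Ker P$. By Remark \ref{noirr}, $\Ker P$ has no irreducible subrepresentation.
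\end{proof}

\begin{example}
Let $G$ be the universal cover of $\mathrm{SU}(2,1)$. Then $K=\mathrm{SU}(2)$, $w=0$ and $p=q=1$, so we may take $a=b=\frac12$. In this case $Q$ is the sub-Laplacian of the distribution $\p+\kk_0$. It has an $L^2$-eigenvalue, although $L^2(G)$ has no irreducible subrepresentation.
\end{example}

\begin{example}
The group $\SLt\times\SLt$ has only zero kernels. Its quotient by the diagonal copy of the center of $\SLt$ has a non-zero one. The reason is that the maximal compact subgroup of the quotient is a circle projecting onto a circle in both adjoint factors, so condition (3) holds.
\end{example}

\section{Reduction of long range convolutions to elliptic operators.}\label{5}

Now let $G$ be any connected unimodular Lie group. Fix a norm on $\g$ and a compact symmetric neighborhood $B$ of $e$. For a smooth function $u$, let $M_j(u)$ be the supremum of $\|Y_1\cdots Y_ju\|_{\infty}$ over unit vectors $Y_i\in\g$. In this section these act as \emph{right} invariant vector fields.

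\begin{definition}\label{adm}
A function $a\in L^1(G)$ is \emph{admissible} if $a=\sum_{n\ge1}\delta_{g_n}\ast b_n$ with the following properties.
\begin{enumerate}
\item Each $g_n$ is a product of $m_n\ge1$ elements of $B$.
\item The $b_n$ are smooth and supported in a fixed compact set. There are $\sigma>1$, $C\ge1$ and $\varepsilon_n\in(0,1]$ such that $M_j(b_n)\le C^{j+1}(j!)^{\sigma}\varepsilon_n$ for all $j$ and $n$.
\item Let $\kappa_n$ be the maximum of $n$, $m_n$ and the norms $\|\Ad x\|$ for $x\in B^{m_n}$. Then $\sup_n\kappa_n^L\varepsilon_n^{1/m_n}<\infty$ for every $L$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{real}
If $a$ is admissible, there is a scalar elliptic operator $P$ of order zero on $G\times S^1$ such that $\Ker P$ is equivariantly isomorphic to $\Ker(1-R(a))\subset L^2(G)$. In particular the two kernels have the same $G$-dimension.
\end{theorem}

The main step is to write $a$ exactly as a sum of products of small functions of bounded support.

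\begin{proposition}\label{fact}
Let $a$ be admissible. There are functions $s_{n,k,j}\in C_c^{\infty}(G)$ for $n,k\ge1$ and $1\le j\le m_n+1$, supported in a fixed compact set, such that
\begin{equation}\label{sum}
a=\sum_{n,k}s_{n,k,1}\ast\cdots\ast s_{n,k,m_n+1},
\end{equation}
with absolute convergence in $L^1(G)$, and such that for all $N$ and $L$
\begin{equation}\label{small}
\|s_{n,k,j}\|_{C^N}\le C_{N,L}(\kappa_nk)^{-L}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$ and omit it from the notation. All constants will be independent of $n$. Write $g=h_1\cdots h_m$ with $h_j\in B$. Put
$$\eta_k=\eta_0k^{-\sigma},\qquad w_k=\frac{\eta_k}{m\kappa},$$
where $\eta_0$ is a small constant to be chosen, with $\sum_k\eta_k\le1$. Take $\phi_k\ge0$ of integral $1$, supported in $\exp\{|Y|\le w_k\}$, with $\|\phi_k\|_{C^N}\le C_Nw_k^{-N-\dim G}$. Define the probability measure $\Phi_k$ by
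\begin{equation}\label{chain}
(\delta_{h_1}\ast\phi_k)\ast\cdots\ast(\delta_{h_m}\ast\phi_k)=\delta_g\ast\Phi_k.
\end{equation}
It is the convolution of the conjugates of $\phi_k$ by the elements $(h_{j+1}\cdots h_m)^{-1}$. So every point of its support has the form $\exp Y_1\cdots\exp Y_m$ with $\sum|Y_j|\le\eta_k$.

For any $y$ we have $M_j(\delta_y\ast u)\le\|\Ad y^{-1}\|^jM_j(u)$. The derivative of $\delta_{y\exp tY}\ast u$ in $t$ is $-\delta_{y\exp tY}\ast Yu$. Integrating along the broken path from $e$ to a point of $\supp\Phi_k$, and averaging over $\Phi_k$, gives
\begin{equation}\label{gain}
M_j(u-\Phi_k\ast u)\le\eta_ke^{C_0j\eta_k}M_{j+1}(u),
\end{equation}
where $C_0$ is the norm of the bracket.

Set $r_0=b$ and $r_k=r_{k-1}-\Phi_k\ast r_{k-1}$. Since $\sum\eta_k\le1$, the $r_k$ are supported in a fixed compact set. We iterate (\ref{gain}) and use $(j+k)!\le2^{j+k}j!\,k!$ to get
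$$M_j(r_k)\le\frac{\eta_0^k}{(k!)^{\sigma}}\,e^{C_0(j+k)}M_{j+k}(b)\le C_j\,\varepsilon\,(2^{\sigma}e^{C_0}C\eta_0)^k.$$
Choose $\eta_0$ so that the last bracket is at most $\frac12$. Then
\begin{equation}\label{rk}
M_j(r_k)\le C_j\,\varepsilon\,2^{-k}.
\end{equation}
It follows that $b=\sum_{k\ge1}\Phi_k\ast r_{k-1}$. By (\ref{chain}),
$$\delta_g\ast b=\sum_{k\ge1}(\delta_{h_1}\ast\phi_k)\ast\cdots\ast(\delta_{h_m}\ast\phi_k)\ast r_{k-1}.$$
The $k$th term has $L^1$-norm $O(\varepsilon2^{-k})$, and $\sum_n\varepsilon_n<\infty$ by (3). This gives the absolute convergence.

It remains to share the smallness of $r_{k-1}$ among the factors. Let $\gamma=(\varepsilon2^{-k})^{1/(m+1)}$, and put
$$s_{n,k,j}=\gamma\,\delta_{h_j}\ast\phi_k\quad(j\le m),\qquad s_{n,k,m+1}=\gamma^{-m}r_{k-1}.$$
Then (\ref{sum}) holds. By (\ref{rk}) and the choice of $w_k$, each of these functions has $C^N$-norm at most $C_N\gamma(\kappa^2k^{\sigma})^{N+\dim G}$. Finally,
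$$\gamma\le\varepsilon^{1/2m}2^{-k/2m}\qquad\text{and}\qquad2^{-k/2m}\le C_L(m/k)^L\le C_L(\kappa/k)^L.$$
Condition (3) of Definition \ref{adm} now gives (\ref{small}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Assign distinct positive integers $\iota(n,k,j)\le(n+k+j)^3$ to the triples with $1\le j\le m_n$. Expand $u\in L^2(G\times S^1)$ in its Fourier series on the circle. Write $u_0\in L^2(G)$ for the constant coefficient and $u_{n,k,j}$ for the coefficient of frequency $\iota(n,k,j)$. Define $S$ by
\begin{align*}
(Su)_0&=\sum_{n,k}R(s_{n,k,1})u_{n,k,1},\\
(Su)_{n,k,j}&=R(s_{n,k,j+1})u_{n,k,j+1}\qquad(1\le j<m_n),\\
(Su)_{n,k,m_n}&=R(s_{n,k,m_n+1})u_0,
\end{align*}
all other coefficients of $Su$ being zero. Since $n+k+j\le3\kappa_nk$, estimate (\ref{small}) shows that the series for the Schwartz kernel of $S$ converges with all derivatives. The supports of the $s_{n,k,j}$ lie in one compact set, so $S$ is properly supported. It is clearly invariant. Hence $P=1-S$ is an elliptic operator of order zero.

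Split off the constant coefficient and write $S=\left(\begin{smallmatrix}0&S_1\\S_2&T\end{smallmatrix}\right)$. Apart from a zero summand, $T$ is a direct sum of nilpotent blocks indexed by $(n,k)$. By (\ref{small}), all but finitely many of the blocks have norm at most $\frac12$. So $1-T$ has a bounded inverse. Computing it block by block and using (\ref{sum}) gives
$$S_1(1-T)^{-1}S_2=\sum_{n,k}R(s_{n,k,1})\cdots R(s_{n,k,m_n+1})=R(a).$$
Therefore $u_0\mapsto(u_0,(1-T)^{-1}S_2u_0)$ is a bounded equivariant isomorphism of $\Ker(1-R(a))$ onto $\Ker P$.
\end{proof}

\section{Kernels of prescribed $G$-dimension.}\label{6}

In this section ``Gevrey'' means Gevrey of order $\sigma=3/2$. We use the following standard facts \cite{Rodino}. The Gevrey class contains cutoff functions and partitions of unity. It is stable under products, composition, and reciprocals of non-vanishing functions. On a compact set, the Gevrey estimates may be expressed equally well by coordinate derivatives or by iterated analytic vector fields. The Fourier transform of a compactly supported Gevrey function is $O(e^{-c|t|^{2/3}})$, with constants controlled by the support and the Gevrey bounds.

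\begin{lemma}\label{mom}
Let $\nu$ be a finite measure on some space, and let $F$ be a measurable function on it with $0\le F\le1$. Let $a\in L^1(G)\cap L^2(G)$ be self-adjoint, and suppose that $a^{\ast k}(e)=\int F^k\dif\nu$ for all $k\ge2$. Then
$$\dim_G\Ker(1-R(a))=\nu(\{F=1\}).$$
\end{lemma}

\begin{proof}
Let $\mu_a$ be the spectral measure of $R(a)$ for the trace $\tr_G$. The finite, compactly supported measure $x^2\dif\mu_a(x)$ has the same moments as the image of $F^2\nu$ under $F$. So the two measures agree, and we compare their masses at $1$.
\end{proof}

Dimensions add under direct sums of operators. It therefore suffices in both theorems to realize all $\beta$ in some interval $(0,\beta_0)$. By Theorem \ref{real}, we may do so with operators $1-R(a)$ for admissible $a$.

\subsection{Two-step nilpotent groups.}

\begin{proof}[Proof of Theorem \ref{B} (2)]
Identify $G$ with $\vv\oplus\z$, with the product
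$$(x,t)(x',t')=(x+x',t+t'+\tfrac12[x,x']).$$
Put $\dim\vv=2d$ and $\dim\z=\ell$. Define $J_{\xi}$ by $\langle J_{\xi}x,x'\rangle=\xi([x,x'])$, and choose an open ball $O\subset\z^{\ast}$ on whose closure $J_{\xi}$ is invertible. There $|J_{\xi}|=(-J_{\xi}^2)^{1/2}$ is positive definite and real analytic in $\xi$. Set
$$p_{\xi}(x)=(2\pi)^{-d}(\det|J_{\xi}|)^{1/2}\exp\bigl(-\tfrac14\langle|J_{\xi}|x,x\rangle\bigr).$$

The Fourier transform in $t$ takes convolution on $G$ to twisted convolution on $\vv$, and $p_{\xi}$ is a self-adjoint idempotent for the latter. To check this, split $\vv$ into orthogonal planes invariant under $J_{\xi}$. On a plane where $|J_{\xi}|=\lambda$, the substitution $y=x/2+y'$ gives
$$\int_{\R^2}e^{-\lambda|y|^2/4}\,e^{-\lambda|x-y|^2/4}\,e^{\pm\frac i2\langle J_{\xi}y,x\rangle}\,\dif y=\frac{2\pi}{\lambda}\,e^{-\lambda|x|^2/4}.$$

Let $F$ be a Gevrey function with compact support in $O$ and $0\le F\le1$, and put
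$$a_F(x,t)=(2\pi)^{-\ell}\int F(\xi)\,e^{i\xi(t)}p_{\xi}(x)\,\dif\xi.$$
This is a self-adjoint Schwartz function with $a_F^{\ast k}=a_{F^k}$. Lemma \ref{mom} gives
$$\dim_G\Ker(1-R(a_F))=(2\pi)^{-\ell}\int_{\{F=1\}}p_{\xi}(0)\,\dif\xi.$$
We can take for $\{F=1\}$ any small closed ball about the center of $O$. So all sufficiently small positive values occur.

We claim that $a_F$ is admissible. Let $g_n=(x_n,t_n)$ run through $\Z^{2d}\times\Z^{\ell}$. Choose $\theta(x,t)=\theta_1(x)\theta_2(t)$, where $\theta_1$ and $\theta_2$ are compactly supported Gevrey functions whose integer translates sum to $1$. Summing first over $t_n$ shows that $\sum_n\theta(g_n^{-1}g)=1$. Hence $a_F=\sum_n\delta_{g_n}\ast b_n$ with $b_n(g)=\theta(g)a_F(g_ng)$. Moreover,
$$a_F(g_n(x,t))=(2\pi)^{-\ell}\int e^{i\xi(t_n)}F(\xi)\Psi_n(\xi,x,t)\,\dif\xi,\qquad\Psi_n=e^{i\xi(t+\frac12[x_n,x])}p_{\xi}(x_n+x).$$
The function $\Psi_n$ is holomorphic on a fixed complex neighborhood of $\supp F\times\supp\theta$. On a small enough neighborhood it is bounded by $Ce^{-c|x_n|^2}$, since the negative quadratic term in $x_n$ dominates the linear ones. The decay of the Fourier transform in $\xi$ and the Cauchy estimates in $(x,t)$ now give condition (2) of Definition \ref{adm}, with
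$$\varepsilon_n=\exp(-c|x_n|^2-c|t_n|^{2/3}).$$

Since $\z=[\g,\g]$, we may take $m_n$ comparable to $1+|x_n|+|t_n|^{1/2}$. Thus $\varepsilon_n\le C\exp(-c'm_n^{4/3})$. Order the $g_n$ by increasing $m_n$. Then $n$ is bounded by a power of $1+m_n$, and $\|\Ad x\|=O(m_n)$ on $B^{m_n}$. So $\kappa_n$ grows polynomially in $m_n$, while $\varepsilon_n^{1/m_n}=O(\exp(-c'm_n^{1/3}))$. This proves condition (3) and the claim.

The kernel has no irreducible subrepresentation by Remark \ref{noirr}.
\end{proof}

\subsection{Semidirect products.}

\begin{proof}[Proof of Theorem \ref{C}]
Let $d=\dim V$, let $U\subset V^{\ast}$ be the open set in (2), and let $I$ be the polynomial in (3). For a function $f$ on $G$, write $\hat f(\xi,h)=\int_Vf(v,h)e^{-i\xi(v)}\dif v$. Then
$$\widehat{f_1\ast f_2}(\xi,h)=\int_H\hat f_1(\xi,k)\,\hat f_2(k^{-1}\xi,k^{-1}h)\,\dif k,\qquad\widehat{f^{\ast}}(\xi,h)=\overline{\hat f(h^{-1}\xi,h^{-1})}.$$

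Choose a non-zero real Gevrey function $\psi$ with compact support in $U$, and put
$$E(\xi)=\int_H\psi(k^{-1}\xi)^2\,\dif k.$$
By properness, $E$ is a bounded, $H$-invariant Gevrey function on $U$. Let $F=f_1(E)f_2(I)$, where $f_1,f_2:\R\to[0,1]$ are Gevrey and $f_1$ vanishes near $0$. Define $a_F$ by
$$\hat a_F(\xi,h)=F(\xi)E(\xi)^{-1}\psi(\xi)\psi(h^{-1}\xi).$$
This function is Gevrey, and by properness it has compact support in $U\times H$. The formulas above show that $a_F$ is self-adjoint and that $a_F^{\ast k}=a_{F^k}$. Also
$$a_{F^k}(e)=\int F^k\dif\nu,\qquad\dif\nu=(2\pi)^{-d}\,\psi^2E^{-1}\,\dif\xi\ \text{ on }\ \supp\psi\cap\supp f_1(E).$$

Fix $f_1$ so that the set $\{f_1(E)=1\}$ has positive $\nu$-measure. We can take for $\{f_2=1\}$ any compact interval. The level sets of $I$ are null, so $\nu(\{F=1\})$ depends continuously on that interval and takes all sufficiently small positive values. By Lemma \ref{mom}, these values are the dimensions of $\Ker(1-R(a_F))$.

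To see that $a_F$ is admissible, enumerate a lattice in $V$ as $v_1,v_2,\dots$ by increasing norm. Choose a compactly supported Gevrey function $\theta$ on $V$ whose lattice translates sum to $1$. Then $a_F=\sum_n\delta_{v_n}\ast b_n$ with
$$b_n(v,h)=\theta(v)a_F(v_n+v,h)=(2\pi)^{-d}\int e^{i\xi(v_n)}\,\theta(v)e^{i\xi(v)}\hat a_F(\xi,h)\,\dif\xi.$$
Apart from the factor $e^{i\xi(v_n)}$, the integrand is a fixed compactly supported Gevrey function of $(\xi,v,h)$. So condition (2) of Definition \ref{adm} holds with $\varepsilon_n=\exp(-c|v_n|^{2/3})$. By hypothesis (1) we may take $m_n=O(\log(2+|v_n|))$. Since $\|\Ad x\|\le e^{Cm_n}$ on $B^{m_n}$, the number $\kappa_n$ is bounded by a power of $2+|v_n|$. Condition (3) follows.

Finally, the spectral measure of $V$ on $L^2(G\times S^1)$ is absolutely continuous. The spectral projections of the invariant function $I$ commute with $G$. So on an irreducible subrepresentation the spectral measure of $V$ would be carried by one level set of $I$, which is a null set. Hence there is no irreducible subrepresentation.
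\end{proof}

\begin{example}
Let $V=\R^{1,n}$ and $H=\mathrm{SO}_0(1,n)$ with $n\ge1$. The space $V$ has a basis of null vectors, and each null vector is dilated exponentially by a one-parameter group of boosts. This gives hypothesis (1) of Theorem \ref{C}. For $U$ we take the open forward cone, and for $I$ the Lorentz form. The kernel constructed above is a direct integral of massive scalar representations over a set of masses of positive measure.
\end{example}

\end{document}
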